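\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sP}{\mathsf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[H\"older continuity for the Landau equation]{H\"older continuity for the Landau equation with very soft potentials under a coarse-grained critical bound}
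\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of the spatially inhomogeneous Landau equation in dimension three, with $\gamma\in[-3,-2)$, whose mass, energy and entropy densities are under control. Golse, Imbert, Mouhot and Vasseur showed that these solutions are H\"older continuous if they are bounded. We replace boundedness with a hypothesis that does not see small velocity scales. It is enough that the average of the solution over velocity balls of one small radius $\eps$ have a scale-invariant Morrey norm at most $(\log\log \eps^{-1})^c$. In the Coulomb case this covers every weak solution in $L^\infty_{t,x}L^{3/2,\infty}_v$, whatever its norm, as well as some supercritical classes. The main new tool is a H\"older estimate for velocity averages whose exponent does not depend on the ellipticity ratio.
\end{abstract}

\maketitle
\tableofcontents

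\section{Introduction}

\subsection{The Landau equation}

Let $\gamma\in[-3,-2)$ and $Y=\partial_t+v\cdot\nabla_x$, with $x,v\in\R^3$. The equation studied here is
\begin{equation}\label{eq:landau}
Yf=\nabla_v\cdot J[f],\qquad J[f]=A[f]\nabla_vf+B[f]f,
\end{equation}
where $A[f]=\sa*_vf$, $B[f]=\sfb*_vf$ and
\[
\sa(w)=|w|^{\gamma+2}\Big(I-\frac{w\otimes w}{|w|^2}\Big),\qquad \sfb(w)=-\nabla\cdot\sa(w)=2|w|^\gamma w .
\]
The value $\gamma=-3$ is the Coulomb case. The function $f\ge0$ is defined on $(-1,0]\times B_1\times\R^3$. We always assume the hydrodynamic bounds: for a.e.\ $(t,x)$,
\begin{equation}\label{eq:hydro}
0<M_1\le\int f\dd v\le M_0,\qquad \frac12\int f|v|^2\dd v\le E_0,\qquad \int f\log f\dd v\le H_0 .
\end{equation}

As in \cite{GIMV}, we call $f$ a \emph{weak solution} in $(-1,0]\times B_1\times B_R$ if, on this set, $f\in L^2_{t,x}H^1_v$, $Yf\in L^2_{t,x}H^{-1}_v$ and \eqref{eq:landau} holds in distributions. (The further requirement $f\in L^\infty_tL^2_{x,v}$ of \cite{GIMV} is not needed.) If this holds for every $R$, we speak of a weak solution \emph{for all velocities}. We put $Q_\rho=(-\rho^2,0]\times B_{\rho^3}\times B_\rho$ and
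\[
p_*=\frac3{5+\gamma}\qquad(p_*=\tfrac32\text{ in the Coulomb case}).
\]

\begin{theorem}[H\"older continuity under critical and supercritical bounds]\label{thm:holder}
Let $\rho\in(0,1)$. There exist $\beta>0$ and, for each $K>0$, an exponent $p=p(K)<p_*$ with the following property. Let $f$ be a weak solution for all velocities satisfying \eqref{eq:hydro} and one of the two conditions
\begin{enumerate}
\item[(a)] $|\{v:f(t,x,v)>y\}|\le Ky^{-p_*}(\log\log y)^\beta$ for all $y\ge100$ and a.e.\ $(t,x)$;
\item[(b)] $\|f(t,x,\cdot)\|_{L^p(\R^3)}\le K$ for a.e.\ $(t,x)$.
\end{enumerate}
Then $f\in C^\alpha(Q_\rho)$ for some $\alpha>0$. The number $\beta$ depends only on $\gamma$, $\rho$ and the constants in \eqref{eq:hydro}. The exponents $p,\alpha$ and the bound on $\|f\|_{C^\alpha(Q_\rho)}$ depend also on $K$.
\end{theorem}

\begin{remark}
Condition (a) holds for every $f\in L^\infty_{t,x}L^{p_*,\infty}_v$. No smallness is required, and $f$ is not assumed to be bounded, even qualitatively.
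\end{remark}

\subsection{The question and its history}

Golse, Imbert, Mouhot and Vasseur \cite{GIMV} proved that \emph{bounded} weak solutions satisfying \eqref{eq:hydro} are H\"older continuous. For $\gamma\in(-2,0)$, Cameron, Silvestre and Snelson \cite{CSS} derived the upper bound from \eqref{eq:hydro}. For $\gamma<-2$ this is an open problem, see \cite{BM}.

The difficulty comes from scaling. The map
\[
f\mapsto r^{5+\gamma}f(r^2t,r^3x,rv)
\]
preserves both \eqref{eq:landau} and the size of $A[f]$. It leaves the norm of $L^\infty_{t,x}L^{p_*}_v$ unchanged, whereas the mass density blows up as $r\to0$. So $p_*$ is the critical exponent, and \eqref{eq:hydro} is supercritical.

The integrability criteria that we know of in the literature are subcritical. Henderson, Snelson and Tarfulea \cite{HST} use $L^\infty_{t,x}L^p_v$ with $p>3/(3+\gamma)$, and $p=\infty$ in the Coulomb case. Snelson and Solomon \cite{SS} lowered this to any $p>p_*$.

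\subsection{Main results}

Fix $q\in(1,p_*)$. The Morrey norm
\[
\|F\|_{\cM}=\sup_{r>0,\ v\in\R^3}r^{5+\gamma}\Big(\fint_{B_r(v)}|F|^q\Big)^{1/q}
\]
is critical, and $\|F\|_\cM\le C\|F\|_{L^{p_*,\infty}}$. We apply it only to the coarse-grained density
\[
f_\eps(t,x,v)=\fint_{B_\eps(v)}f(t,x,w)\dd w .
\]
A constant is called \emph{universal} if it depends only on $\gamma$, $q$, $\rho$ and the constants in \eqref{eq:hydro}.

\begin{theorem}[Regularity from one coarse-graining scale]\label{thm:main}
Let $\rho\in(0,1)$. There is a universal constant $C$ such that the following holds. Let $f$ be a weak solution for all velocities satisfying \eqref{eq:hydro}. Assume that, for some $K\ge2$ and one radius $0<\eps\le\exp(-\exp K^C)$,
\begin{equation}\label{eq:coarse}
\|f_\eps(t,x,\cdot)\|_\cM\le K\qquad\text{for a.e. }(t,x).
\end{equation}
Then
\begin{equation}\label{eq:concl}
\|f\|_{L^\infty(Q_\rho)}\le\exp\exp K^C .
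\end{equation}
Moreover $f$ is H\"older continuous in $Q_\rho$, with exponent and norm controlled by $K$ and universal constants.
\end{theorem}

A part of the proof gives a second criterion, in the local setting of \cite{GIMV}.

\begin{theorem}[Regularity from a bounded diffusion matrix]\label{thm:boundedA}
Let $f$ be a weak solution in $Q_1$ satisfying \eqref{eq:hydro}. If $A[f]\le KI$ in $Q_1$ for some $K\ge2$, then the conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{remark}
We do not prove that \eqref{eq:hydro} alone implies regularity. The mass bound gives \eqref{eq:coarse} with $K=C\eps^{\gamma+2}$, while Theorem~\ref{thm:main} allows $K=(\log\log\eps^{-1})^{1/C}$.
\end{remark}

\subsection{Comments and earlier results}

The closest result is that of \cite{SS}. It concerns classical solutions. It replaces part of \eqref{eq:hydro} with assumptions on the initial datum, and its bounds are global in velocity, whereas ours are local. Golding, Henderson and Silvestre \cite{GHS} have a continuation criterion in terms of a weighted supremum norm, with no hydrodynamic assumption. Bedrossian, Gualdani and Snelson \cite{BGS} excluded some approximately self-similar singularities. Theorem~\ref{thm:holder} excludes every singularity dominated by $C|v-u(t,x)|^{-5-\gamma}$, with no assumption on $u$ or on a profile. In the spatially homogeneous case blow-up was ruled out by Guillen and Silvestre \cite{GS}; see \cite{ABDL} for criteria of Prodi--Serrin type.

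Our proof has three ingredients. The first is a criterion for local boundedness, based on a truncated entropy. For the homogeneous equation this method, including the localised form of the dissipation that we use, is due to Golse, Gualdani, Imbert, Ji and Vasseur \cite{GGIV,GIJV}. We combine it with the gain of integrability provided by the Kolmogorov kernel, as in \cite{PP,GM}.

The second is a lower bound. At each velocity scale where the criterion fails, the particles of that scale contribute a definite amount to $A[f]$. We prove it by the logarithmic method of Moser and Kruzhkov, adapted to kinetic equations in \cite{WZ,GI,DH}. The idea of adding the contributions of many scales comes from the quantitative versions \cite{Tao,BP1} of the theorem of Escauriaza, Seregin and \v Sver\'ak on the Navier--Stokes equations. So does the passage from a quantitative critical estimate to a supercritical one \cite{BP2}.

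These two ingredients give Theorem~\ref{thm:boundedA}. Under \eqref{eq:coarse}, however, the ellipticity ratio at scale $r$ may be as large as $K\log(1/r)$. Harnack constants grow exponentially with the ellipticity bounds \cite{DMNZ}, so the contributions could be summable. The third ingredient, Proposition~\ref{prop:cont}, removes this obstacle. It says that velocity averages are H\"older continuous in $(t,x)$ with a universal exponent and a constant polynomial in the ratio. Hence, once the diffusion becomes large at one point, it is large in a whole cylinder, and there it dominates the nonlinearity.

\subsection{Plan of the paper}

Section~\ref{sec:upper} contains the entropy estimates. Section~\ref{sec:tame} shows that, above a given point $(t,x)$, the solution is bounded near most velocities. The lower bound is proved in Section~\ref{sec:lower} and the continuity of averages in Section~\ref{sec:cont}. Section~\ref{sec:proof} concludes. The appendices collect basic facts on \eqref{eq:landau} and on linear equations.

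\subsection{Notation}

We write $\nabla=\nabla_v$, $\sigma=-\gamma-2\in(0,1]$ and $\kappa=3-\sigma\in[2,3)$. We set $P[f]=|w|^{-\sigma}*_vf$, so that $0\le A[f]\le P[f]I$ and $\tr A[f]=2P[f]$. The measure $\nabla\cdot\sfb$ is non-negative. It equals $2(3+\gamma)|w|^\gamma$ if $\gamma>-3$ and $8\pi\delta_0$ if $\gamma=-3$.

The letters $C$ and $c$ denote large and small universal constants. Since the parameters $K,\Lambda,\Theta$ are at least $2$, we absorb factors $C$ in powers such as $\Theta^C$. Suprema and oscillations are essential ones. For $z_0=(t_0,x_0,v_0)$,
\begin{gather*}
Q_r(z_0)=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},\\
f^{z_0,r}(t,x,v)=r^\kappa f(t_0+r^2t,\ x_0+r^3x+r^2tv_0,\ v_0+rv),
\end{gather*}
and $Q_r[v_0]=Q_r(0,0,v_0)$. The \emph{base} of a cylinder is its projection on the variables $(t,x)$. If $\bar F(t)$ is the mean of $F$ on the time slice of a cylinder $Q$, we put
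\[
\dev_QF=\fint_Q|F-\bar F(t)| .
\]
This seminorm is at most $\osc_QF$, and at most $2\fint_Q|F-\phi(t)|$ for any function $\phi$ of time.

For $\frac12\le r<r'\le1$, a \emph{cut-off between $Q_r$ and $Q_{r'}$} is a smooth function $0\le\psi\le1$ on $\{t\le0\}$, equal to $1$ in $Q_r$ and to $0$ outside $Q_{(r+r')/2}$, with $|\nabla\psi|+|Y\psi|\le L:=C/(r'-r)$.

\section{Local gain of integrability and upper bounds}\label{sec:upper}

At the end of the proof we will stretch one velocity direction, so we allow for this from the start. For $h\in(0,1]$ let $T=\operatorname{diag}(1,1,h)$ and
\[
\sa_h(w)=hT^{-1}\sa(Tw)T^{-1},\qquad \sfb_h=-\nabla\cdot\sa_h=2h|Tw|^\gamma w,\qquad \sfc_h=\nabla\cdot\sfb_h\ge0 .
\]
If $f$ solves \eqref{eq:landau}, then $f(t,Tx,Tv)$ solves the equation with kernels $\sa_h,\sfb_h$. Uniformly in $h$,
\begin{equation}\label{eq:kernels}
|\sa_h|+|w||\sfb_h|+|w|^2\sfc_h\le Ch^{-1}|Tw|^{-\sigma},\qquad \sfc_h(B_3)+\int_{B_3}|\sfb_h|\le C .
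\end{equation}
The first bound uses $|Tw|\ge h|w|$. For the second, $\sfc_h(B_3)=\sfc_1(TB_3)$, and $\int_{\partial B_r}|\sfb_h|=\sfc_h(B_r)$ because $\sfb_h$ points in the radial direction.

We say that $f\ge0$ belongs to $\cL(\Theta,h)$ if $f\in L^2_{t,x}H^1_v$ and $Yf\in L^2_{t,x}H^{-1}_v$ in $Q_2$, and if in $Q_1$
\[
Yf=\nabla\cdot J,\qquad J=A\nabla f+Bf,\qquad A=A^\circ+\sa_h*f^\flat,\qquad B=B^\circ+\sfb_h*f^\flat .
\]
Here $f^\flat=f\un_{|v|<2}$, the matrix $A^\circ$ is symmetric, and we require in $Q_1$
\[
\Theta^{-1}I\le A^\circ\le\Theta I,\qquad |B^\circ|+|\nabla\cdot B^\circ|\le\Theta,\qquad \int f^\flat\dd v\le\Theta h .
\]
We use the weight $\sP=\Theta+h^{-1}|Tw|^{-\sigma}*f^\flat$. Since $|Tw|\ge|(w_1,w_2)|$ and $\sigma\le1$,
\begin{equation}\label{eq:weight}
\|\sP(t,x,\cdot)\|_{L^{7/4}(B_1)}\le C\Theta .
\end{equation}

\begin{theorem}[Local estimates]\label{thm:local}
Let $p_1=250/249$. There are universal $C,C_0$ such that every $f\in\cL(\Theta,h)$ has the following properties.
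\begin{enumerate}
\item[(i)] $\int_{Q_{3/4}}\sP f^{p_1}\le\Theta^C$.
\item[(ii)] $\int_{Q_{1/2}\cap\{f>k\}}|\nabla\sqrt f|^2\le\Theta^C(1+\log^2k)$ for $0<k\le1$.
\item[(iii)] If $|\{f>1\}\cap Q_1|\le\Theta^{-C_0}$, then $f\le2$ in $Q_{1/2}$.
\item[(iv)] If $h=1$, then $\int_{Q_{1/4}}\sP f\le\Theta^C\int_{Q_1}f$.
\end{enumerate}
\end{theorem}

\subsection{The local entropy estimate}

For $0<k\le2$ put
\[
l=1+\log_+(f/k),\qquad U(k,r)=\int_{Q_r\cap\{f>k\}}\sP f\,l^2 .
\]

\begin{lemma}[The local entropy estimate]\label{lem:entropy}
If $f\in\cL(\Theta,h)$ and $\psi$ is a cut-off between $Q_r$ and $Q_{r'}$, then
\[
\int_{\{f>k\}}\Big(\psi^2\frac{|\nabla f|^2}f+\psi|J|\Big)\le\Theta^CL^2\,U(k,r').
\]
\end{lemma}

\begin{proof}
We first fix $(t,x)$ such that $f(t,x,\cdot)\in H^1(B_2)$. A star denotes evaluation at $w$, and the kernels are evaluated at $v-w$.

\medskip\noindent\textbf{Splitting of the flux.}
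In $B_2$ let $g=(f-k)_+$, $m=f\un_{f>k}$ and $\xi=\nabla\log_+(f/k)$, so that $m\xi=\nabla g$. Extend these three functions by zero. Define
\begin{align*}
A'&=A^\circ+\sa_h*(f^\flat-m), & W&=\int mm_*\,\sa_h(\psi\xi-\psi_*\xi_*)\dd w,\\
B'&=B^\circ+\sfb_h*(f^\flat-g), & V&=\psi\,\sfb_h*g-\sfb_h*(\psi g)-\sa_h*(g\nabla\psi).
\end{align*}
From $\sa_h*(\psi\nabla g)=-\sfb_h*(\psi g)-\sa_h*(g\nabla\psi)$ we get
\begin{equation}\label{eq:split}
\un_{f>k}\,\psi J=\psi mA'\xi+W+mV+\psi mB' .
\end{equation}
By \eqref{eq:kernels} and $0\le f^\flat-g\le2$, we have in $B_1$
\[
\Theta^{-1}I\le A'\le C\sP I,\qquad |B'|+|\nabla\cdot B'|\le C\Theta,\qquad |V|\le CL\sP .
\]
Set
\[
X^2=\int\psi^2mA'\xi\cdot\xi+\frac12\iint mm_*\,\sa_h:(\psi\xi-\psi_*\xi_*)^{\otimes2},\qquad Z^2=\int_{\supp\psi}\sP m\,l^2 .
\]
We apply the Cauchy--Schwarz inequality for the non-negative matrices $A'$ and $\sa_h$ to the first two terms of \eqref{eq:split}. This gives
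\begin{equation}\label{eq:flux}
\int_{\{f>k\}}\psi|J|\,l\dd v\le CXZ+CLZ^2 .
\end{equation}

\noindent\textbf{The dissipation.}
Multiply \eqref{eq:split} by $\psi\xi$ and integrate in $v$. Since $\sa_h$ is even, the first two terms give exactly $X^2$. The last one is at most $C\Theta XZ$ in absolute value. The third one is
\[
\int\psi V\cdot\nabla g=-\int gV\cdot\nabla\psi-\int g\psi\,\nabla\cdot V,\qquad
\nabla\cdot V=\int g_*\big[\sfc_h(\psi-\psi_*)+\sfb_h\cdot(\nabla\psi+\nabla\psi_*)\big]\dd w .
\]
The bracket is antisymmetric in $(v,w)$. In $\int g\psi\nabla\cdot V$ we may therefore replace the factor $\psi$ with $(\psi-\psi_*)/2$. The integrand then vanishes unless $v$ or $w$ lies in $\supp\psi$, and it is bounded by
\[
CL^2gg_*\big(|v-w|^2\sfc_h+|v-w||\sfb_h|\big).
\]
By \eqref{eq:kernels}, the third term is at most $CL^2Z^2$ in absolute value. Together with \eqref{eq:flux}, this yields
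\[
\int J\cdot\nabla\big(\psi^2\log_+(f/k)\big)\dd v\ge\frac12X^2-C\Theta^2L^2Z^2 .
\]

\noindent\textbf{Conclusion.}
Apply the chain rule \eqref{eq:chain} with $H(y)=\int_0^y\log_+(y'/k)\dd y'$ and the test function $\psi^2$. As $0\le H(f)\le ml$, we obtain
\[
\int X^2\dd t\dd x\le C\Theta^2L^2U(k,r').
\]
The lemma follows from $A'\ge\Theta^{-1}I$ and \eqref{eq:flux}.
\end{proof}

\subsection{Gain of integrability}

\begin{lemma}[A weighted reverse H\"older inequality]\label{lem:gain}
Let $f\in\cL(\Theta,h)$, $1\le k\le2$ and $u_k=(\sqrt f-\sqrt k)_+^2$. For $\frac12\le r<r'\le1$,
\[
\Big(\int_{Q_r}\sP u_k^{p_1}\Big)^{1/p_1}\le\frac{\Theta^C}{(r'-r)^3}\,U(k,r').
\]
\end{lemma}

\begin{proof}
We keep the previous notation and write $U=U(k,r')$. Take $H(0)=0$ and $H'(y)=\min(1,n(y-k)_+)$, and let $\pi(y)=yH'(y)-H(y)$. Dropping the term $H''(f)A\nabla f\cdot\nabla f$ in \eqref{eq:chain}, we get
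\[
YH(f)\le\nabla\cdot\big(H'(f)J-\pi(f)B\big)+\pi(f)\nabla\cdot B .
\]
The functions $J$, $B$ and $\nabla\cdot B$ are locally integrable. Letting $n\to\infty$ gives
\begin{equation}\label{eq:kato}
Yg\le\nabla\cdot\big(\un_{f>k}(J-kB)\big)+k\un_{f>k}\nabla\cdot B .
\end{equation}

We claim that $\int_{\{f>k\}}\psi(|B|+|\nabla\cdot B|)\le CL^2U$. Write
\[
B=B'+\sfb_h*(g\un_{|v|<r'})+\sfb_h*(g\un_{|v|\ge r'}).
\]
The first term and its divergence are bounded by $C\Theta$. The second term contributes at most $C\int_{Q_{r'}}g$, by the second bound in \eqref{eq:kernels}. On $\supp\psi$, the third term and its divergence are bounded by $CL^2\sP$, by the first bound in \eqref{eq:kernels}. This proves the claim.

Multiply \eqref{eq:kato} by $\psi^2$. By the claim and Lemma~\ref{lem:entropy}, we have $Y(\psi^2g)\le S_0+\nabla\cdot S_1$ with
\[
\|S_0\|_{L^1}+\|S_1\|_{L^1}+\|\nabla(\psi^2g)\|_{L^1}\le\Theta^CL^3U .
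\]
Since $u_k\le g$, the estimate \eqref{eq:L1gain} bounds $\|u_k\|_{L^{25/24}(Q_r)}$ by $\Theta^CL^3U$. Lemma~\ref{lem:entropy} and the Sobolev inequality in $v$ give the same bound in $L^1_{t,x}L^3_v(Q_r)$. Interpolating with weights $\frac1{10}$ and $\frac9{10}$, we obtain it in $L^{p_1}_{t,x}L^{5/2}_v(Q_r)$. Since $\frac73p_1<\frac52$, we conclude by \eqref{eq:weight} and H\"older's inequality.
\end{proof}

\subsection{Local estimates: proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(i) Let $N(r)=1+(\int_{Q_r}\sP f^{p_1})^{1/p_1}$. It is finite for $r\le1$ because $f\in L^2_{t,x}L^6_v$. The mass bound and \eqref{eq:weight} give $\int_{Q_1}\sP f^{3/7}\le\Theta^C$. Choose $\theta<1/p_1$ so close to $1/p_1$ that $\frac37(1-\theta)+p_1\theta>1$. By H\"older's inequality, $U(1,r)\le\Theta^CN(r)^{p_1\theta}$. Since $f\le2u_1+2$, Lemma~\ref{lem:gain} yields
\[
N(r)\le\Theta^C(r'-r)^{-3}N(r')^{p_1\theta}.
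\]
As $p_1\theta<1$, iteration along the radii $1-2^{-n-2}$ gives $N(3/4)\le\Theta^C$.

(ii) This follows from Lemma~\ref{lem:entropy} and (i).

(iii) Let $k_n=2-2^{-n}$, $r_n=\frac12+2^{-n-2}$ and $U_n=U(k_n,r_n)$. On $\{f>k_{n+1}\}$ we have $f(1+\log f)^2\le C^{n+1}u_{k_n}^{p_1}$. Hence Lemma~\ref{lem:gain} gives
\[
U_{n+1}\le\Theta^CC^nU_n^{p_1}.
\]
So $U_n\to0$ provided that $U_0\le\Theta^{-C}$. On the other hand, (i), \eqref{eq:weight} and H\"older's inequality give $U_0\le\Theta^C|\{f>1\}\cap Q_1|^c$. It remains to take $C_0$ large.

(iv) If $\int_{Q_1}f\le\Theta^{-C_0}$, then $f\le2$ in $Q_{1/2}$ by (iii), and so $\sP\le C\Theta$ in $Q_{1/4}$. Otherwise (i) gives $\int_{Q_{1/4}}\sP f\le\Theta^C\le\Theta^{C+C_0}\int_{Q_1}f$.
\end{proof}

\section{Tame scales and regular velocities}\label{sec:tame}

\subsection{The setting}

Let $f$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:boundedA}. We fix a point of $Q_{(1+\rho)/2}$ and move it to the origin by a Galilean transformation. This affects \eqref{eq:hydro} only through universal constants. We choose a small universal $r_0\in2^{\mathbb Z}$ such that the equation holds in $Q_{16r_0}$ and Lemma~\ref{lem:ell} applies to balls of radius $16r_0$.

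Assume \eqref{eq:coarse}. For $r\ge\eps$ and $E\subset B_r(v)$, H\"older's inequality gives
\begin{equation}\label{eq:equi}
\int_Ef\dd w\le\int_{E+B_\eps}f_\eps\dd w\le CKr^\sigma\big(r^{-3}|E+B_\eps|\big)^{1/q'} .
\end{equation}
In particular
\begin{equation}\label{eq:mass}
\int_{B_r(v)}f(t,x,w)\dd w\le CKr^\sigma\qquad(r\ge\eps).
\end{equation}
Under the hypothesis of Theorem~\ref{thm:boundedA}, \eqref{eq:mass} holds for all $r>0$ and $(t,x,v)\in Q_{16r_0}$, and we set $\eps=0$. This section and the next one use only \eqref{eq:hydro}, and \eqref{eq:landau} and \eqref{eq:mass} in $Q_{16r_0}$. They therefore apply to both theorems.

Take a smooth radial function $\varphi\ge0$, supported in $\{\frac12<|w|<2\}$, with $\sum_{r\in2^{\mathbb Z}}\varphi(w/r)=1$ for $w\ne0$. For dyadic $r$ define
\[
A_r=\big(\sa\,\varphi(\cdot/r)\big)*_vf,\qquad P_r=\tfrac12\tr A_r .
\]
Then $A[f]=\sum_rA_r$ and $0\le A_r\le P_rI$. For $r\ge\eps/4$,
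\begin{equation}\label{eq:blocks}
P_r+r|\nabla A_r|\le CK,\qquad P_r\le CM_0r^{-\sigma}.
\end{equation}

Let $\Lambda\ge K$ be a parameter, to be chosen in Section~\ref{sec:proof}. A dyadic scale $r\in[\eps,r_0]$ is \emph{tame} if
\[
\sum_{r'\ge r}P_{r'}\le\Lambda\qquad\text{a.e. in }Q_{8r}.
\]
To work \emph{in units of $r$} means to replace $f$ with $f^{0,r}$. Then $\eps$ becomes $\eps/r$, and the block $A_{r'r}$ becomes $A_{r'}$. The bounds \eqref{eq:equi}, \eqref{eq:mass} and the first one in \eqref{eq:blocks} keep their form.

Let $r$ be tame and work in units of $r$. If $\eps/r\le\ell\le1$ and $Q_{2\ell}(z)\subset Q_8$, then
\begin{equation}\label{eq:member}
f^{z,\ell}\in\cL(\Theta_\ell,1),\qquad\Theta_\ell:=C\Lambda\log(2/\ell).
\end{equation}
Indeed, let $A^\circ$ and $B^\circ$ be the coefficients generated by $f^{z,\ell}\un_{|v|\ge2}$. Lemma~\ref{lem:ell} bounds $A^\circ$ from below. It is bounded above by $\sum_{r'\ge\ell/2}P_{r'}\le\Lambda+CK\log(2/\ell)$. The functions $B^\circ$ and $\nabla\cdot B^\circ$ are bounded by $C\sum_{r'\ge\ell/2}(\ell/r')P_{r'}\le CK$. The mass bound is \eqref{eq:mass}.

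We call $v_0\in B_3$ an \emph{$\ell$-regular velocity} if $f\le2\ell^{-\kappa}$ in $Q_{\ell/2}[v_0]$. For such a velocity, splitting the convolutions at distance $\ell/4$ gives
\begin{equation}\label{eq:regcoef}
cI\le A[f]\le C\Theta_\ell I,\qquad \ell|B[f]|+\ell^2|\nabla\cdot B[f]|\le CK\qquad\text{in }Q_{\ell/4}[v_0].
\end{equation}

\subsection{Most velocities are regular}

At negative times the cylinders $Q_\ell[v_0]$ lie above different positions, so \eqref{eq:mass} does not directly limit how many of them carry a large mass. We first transport their mass to the final time, where they meet.

\begin{lemma}[Regular velocities]\label{lem:regular}
Let $r$ be tame and work in units of $r$. For $\eps/r\le\ell\le1$, every $v_0\in B_3$ outside a set of measure at most $\Lambda^C\ell^{1/2}$ is $\ell$-regular.
\end{lemma}

\begin{proof}
We may assume that $\ell\le\Lambda^{-C}$ with $C$ large. Put $\Theta=\Theta_\ell$, $R=\ell^{-1/6}$ and $F=f^{(0,0,v_0),\ell}$. For $1\le j\le5$ let
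\[
D_j=\{-j<t\le0,\ |x|+|v|<b_jR\},\qquad m_j=\int_{D_j}F,
\]
where $2=b_1\ll\dots\ll b_5$ are numerical constants. By \eqref{eq:member}, Theorem~\ref{thm:local} applies to $F$ in every unit cylinder centred in $D_5$. In particular $m_5\le C\Theta R^6$. Let $\mu(\tau)$ be the integral of $F(\tau,\cdot)$ over the slice of $D_5$ at time $\tau$.

For $j\le4$ choose a function $0\le\Phi\le1$ of $(x-tv,v)/R$, equal to $1$ in $D_j$, with $|D_v^2\Phi|\le CR^{-2}$ for $t\in(-j,0]$. Then $Y\Phi=0$. Its support in $\{-j<t\le0\}$ can be covered by cylinders $Q_{1/4}(z)$ such that the cylinders $Q_1(z)$ lie in $D_{j+1}$ and have bounded overlap. By \eqref{eq:weakform} and Theorem~\ref{thm:local}(iv), the total variation of $t\mapsto\int F\Phi\dd x\dd v$ on $(-j,0)$ is at most $\Theta^CR^{-2}m_{j+1}$. So, for a.e.\ $\tau\in(-1,0)$,
\[
m_j\le4\mu(\tau)+\Theta^CR^{-2}m_{j+1}.
\]
We use this four times and then average over $\tau\in(-\ell,0)$. Since $\ell$ is small, we get
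\[
\int_{Q_1}F\le C\bar\mu(v_0)+\Theta^CR^{-2}\le C\bar\mu(v_0)+\tfrac12\Theta^{-C_0},\qquad\bar\mu(v_0):=\fint_{-\ell}^0\mu(\tau)\dd\tau .
\]

Now $F(\tau,x,v)=\ell^\kappa f(\ell^2\tau,\ell^3(x+\tau v_0/\ell),v_0+\ell v)$ and $|\tau v_0/\ell|\le3$. We translate $x$ and integrate first in $v_0$. By \eqref{eq:mass},
\[
\int_{B_3}\bar\mu(v_0)\dd v_0\le CK\ell^\kappa R^6\le CK\ell .
\]
Thus $\int_{Q_1}F\le\Theta^{-C_0}$ for all $v_0$ outside a set of measure $\Theta^C\ell\le\Lambda^C\ell^{1/2}$. Theorem~\ref{thm:local}(iii) concludes the proof.
\end{proof}

\section{A measure-to-pointwise estimate}\label{sec:lower}

\begin{proposition}[The alternative at a tame scale]\label{prop:leak}
There are a universal $C_1$ and a power of two $R=R(\Lambda)\in[1,\Lambda^{C_1}]$ with the following property. Let $r\ge\Lambda^{C_1}\eps$, and assume that $r$ and $Rr$ are tame. Then either $f\le2r^{-\kappa}$ in $Q_{r/2}$, or
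\begin{equation}\label{eq:leak}
\int_{r/2<|w|<4r}|w|^{-\sigma}f(t,x,w)\dd w\ge\exp(-\Lambda^{C_1})
\end{equation}
for a.e.\ $(t,x)$ with $t<0$ in a neighbourhood of $(0,0)$.
\end{proposition}

\begin{proof}
We work in units of $r$, write $A=A[f]$ and $B=B[f]$, and assume that the first alternative fails.

\medskip\noindent\textbf{Choice of parameters.}
Define $\delta$ by $\delta|Q_1|=\Theta_1^{-C_0}$. By \eqref{eq:member} and Theorem~\ref{thm:local}(iii), the set
\[
E=\{f>1\}\cap Q_1\cap\{t<-\delta/2\}
\]
has measure at least $\delta|Q_1|/2$. Let $\Omega=Q_4\cap\{t>-\delta/4\}$ and $D=\delta^{-3}$. Let $\Gamma$ and $\cG$ be the kernel and the potential of $Y-D\Delta_v$ (Appendix~\ref{app:linear}). By the choice of $D$, we have $\Gamma(z,z')\ge cD^{-3}$ for $z\in\Omega$ and $z'\in E$. Hence
\[
\cG\un_E\ge4\nu\quad\text{in }\Omega,\qquad\nu:=c\delta D^{-3}.
\]

Let $\theta(t)$ be $0$ for $t\le-1$, equal to $1$ for $t\ge-\delta/2$, and affine in between. Let $\psi=\chi((x-tv)/R)\chi(v/R)$, where $\chi\in C_c^\infty(B_{1/4};[0,1])$ equals $1$ in $B_{1/8}$. We fix a power of two $R\le\Lambda^C$ so large that $\psi=1$ in $\Omega$ and $D|\Delta_v\psi|\le\nu$ for $|t|\le1$. Since $Rr$ is tame, \eqref{eq:member} applies to all unit cylinders centred in $Q_{2R}$, with constant at most $\Lambda^C$. By Theorem~\ref{thm:local}(i),
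\begin{equation}\label{eq:int}
\int_{Q_R}\big(f^{p_1}+|A|+|B|\big)\le\Lambda^C .
\end{equation}

\noindent\textbf{The logarithmic transform.}
Let $\Phi(y)=(y-1-\log y)\un_{y<1}$, so that $\Phi'\le0$ and $\Phi''\ge(\Phi')^2$. Given a large number $G$, define $y_0$ by $\Phi(y_0)=G$. Then $y_0\ge e^{-G-1}$. The function $g=\Phi(f+y_0)$ takes values in $[0,G]$ and vanishes on $E$. As $\nabla\cdot B\ge0$, \eqref{eq:chain} gives
\begin{equation}\label{eq:log}
Yg+A\nabla g\cdot\nabla g\le\nabla\cdot(A\nabla g)+B\cdot\nabla g\le\nabla\cdot(A\nabla g+Bg).
\end{equation}
Testing with the square of a cut-off and using \eqref{eq:int}, we get $\int_{Q_{R/2}}A\nabla g\cdot\nabla g\le\Lambda^CG$. Therefore
\[
\int_{Q_{R/2}}\big(|A\nabla g|+|\nabla g|\big)\le\Lambda^CG^{1/2}.
\]
Split $B=B'+B''$, where $B''=B[f\un_{f>G^{1/4}}\un_{|v|<R}]$. In $Q_{R/2}$, \eqref{eq:mass} and \eqref{eq:int} give
\[
|B'|\le C(K+G^{1/4}),\qquad\|B''\|_{L^1}\le\Lambda^CG^{-(p_1-1)/4}.
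\]
Moreover $B''\cdot\nabla g\le\nabla\cdot(gB'')$, because $\nabla\cdot B''\ge0$. The first inequality in \eqref{eq:log} now implies
\[
(Y-D\Delta_v)(\theta\psi g)\le\theta'\psi g-D\theta g\Delta_v\psi+S_0+\nabla\cdot S_1,
\]
where
\[
S_0=\theta\psi B'\cdot\nabla g-\theta\big((A+DI)\nabla g+gB''\big)\cdot\nabla\psi,\qquad
S_1=\theta\psi\big((A-DI)\nabla g+gB''\big).
\]
By the bounds above, $\|S_0\|_{L^1}+\|S_1\|_{L^1}\le\Lambda^CG^{1-c}$.

We have $\theta'\psi g\le G(\theta'-\un_E)$ and $\cG\theta'=\theta\le1$. So the potential of $\theta'\psi g-D\theta g\Delta_v\psi$ is at most $(1-3\nu)G$ in $\Omega$. By comparison and \eqref{eq:potential},
\begin{equation}\label{eq:excess}
\int_\Omega\big(g-(1-3\nu)G\big)_+^2\le G\,\|\cG(S_0+\nabla\cdot S_1)\|_{L^1}\le\Lambda^CG^{2-c}.
\end{equation}

\noindent\textbf{Use of a regular velocity.}
By Lemma~\ref{lem:regular}, there are $\ell=\Lambda^{-C}$ with $\ell^2<\delta/4$ and an $\ell$-regular velocity $v_0$ with $1\le|v_0|\le2$. In $Q_{\ell/4}[v_0]\subset\Omega$, the function $g$ is a sub-solution of a linear equation whose coefficients satisfy \eqref{eq:regcoef}. Lemma~\ref{lem:sup} and \eqref{eq:excess} give
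\[
g\le(1-3\nu)G+\Lambda^CG^{1-c/2}\qquad\text{in }Q_{\ell/8}[v_0].
\]
Take for $G$ a large universal power of $\Lambda$. The right-hand side is then at most $G-1<\Phi(2y_0)$. Hence $f\ge y_0\ge e^{-G-1}$ in $Q_{\ell/8}[v_0]$. Integration over $B_{\ell/8}(v_0)$ yields \eqref{eq:leak}.
\end{proof}

\section{H\"older continuity of velocity averages}\label{sec:cont}

In this section $f$ is a weak solution for all velocities and satisfies \eqref{eq:coarse}. The Morrey norm is non-decreasing in $q$, so we may assume that $q\le4/3$.

\begin{proposition}[Oscillation of the dyadic blocks]\label{prop:cont}
There are universal constants $c_0,\delta\in(0,1)$ and $C_*$ such that the following holds. Assume that all dyadic scales in $[r,r_0]$ are tame. If $\eta\le1$ and $\eta r\ge\eps^{c_0}$, then
\[
\osc_{Q_{\eta r}}A_r\le\Lambda^{C_*}\eta^\delta .
\]
\end{proposition}

The point is that $\delta$ does not depend on $\Lambda$. The reason is geometric. As $v_0$ varies, the cylinders $Q_\ell[v_0]$ sweep a spatial region of size $\ell^2$, while each of them has width only $\ell^3$. Velocity averaging at scale $\ell^2$ shows that on most of them the diffusion matrix is nearly a function of time alone.

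\subsection{Scales below the coarse-graining}

The next lemma uses only \eqref{eq:landau} and \eqref{eq:hydro}. It is stated in the original units.

\begin{lemma}[The coarse-graining error]\label{lem:defect}
Let $\mathcal D$ be the base of $Q_{8r_0}$. For $R\ge1$ and $\eps\le\frac14$, the function
\[
\mathcal E_R(t,x)=\|f-f_\eps\|_{L^{4/3}(B_R)}+\int_{B_R}f\sum_{r<\eps}P_r\dd v
\]
satisfies $\|\mathcal E_R\|_{L^{4/3}(\mathcal D)}\le CR^C\eps^{1/3}$.
\end{lemma}

\begin{proof}
Here $\lesssim$ hides a factor $CR^C$. For $z\in\mathcal D\times B_{2R}$, Lemma~\ref{lem:ell} and the mass bound show that $f^{z,c/R}\in\cL(CR^C,1)$. Let $F=\max(f,\eps)$ and $\mathcal I(t,x)=1+\|\sqrt F\|^2_{H^1(B_{2R})}$. Theorem~\ref{thm:local}(ii) and a covering give $\int_{\mathcal D}\mathcal I\lesssim\log^2\eps$.

On $B_{2R}$ we have $\|F\|_{L^1}\lesssim1$, $\|F\|_{L^3}\lesssim\mathcal I$ and $\|\nabla F\|_{L^1}\lesssim\mathcal I^{1/2}$. Hence $\|f-f_\eps\|_{L^1(B_R)}\lesssim\eps\mathcal I^{1/2}$. Interpolation between $L^1$ and $L^3$ gives
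\[
\|f-f_\eps\|_{L^{4/3}(B_R)}\lesssim\eps^{5/8}\mathcal I^{11/16},\qquad\|f\|_{L^{4/3}(B_{2R})}^2\lesssim\mathcal I^{3/4}.
\]
The kernel $|w|^{-\sigma}\un_{|w|<2\eps}$ has $L^2$ norm at most $C\eps^{1/2}$. By Young's inequality, $\mathcal E_R\lesssim\eps^{1/2}\mathcal I^{3/4}$, and the lemma follows.
\end{proof}

\subsection{Averaging along rays}

We use the following form of the averaging theorem of DiPerna, Lions and Meyer \cite{DLM}. Let $1<q\le2$ and $\chi\in C_c^\infty(\R^3)$. There is $\delta_0=\delta_0(q)>0$ such that, if $g,g_1\in L^q(\R^7)$ and $Yg=(1-\Delta_v)^2g_1$, then for $|y|\le1$
\begin{equation}\label{eq:DLM}
\Big\|\int\big(g(t,x+y,v)-g(t,x,v)\big)\chi(v)\dd v\Big\|_{L^q_{t,x}}\le C_{q,\chi}|y|^{\delta_0}\big(\|g\|_{L^q}+\|g_1\|_{L^q}\big).
\end{equation}

\begin{lemma}[Averaging along rays]\label{lem:rays}
There are universal $c_0,c_1\in(0,\frac12)$ such that the following holds. Let $r$ be tame and work in units of $r$. Let $\ell\le1$ with $\ell r\ge\eps^{c_0}$. Let $r'$ be dyadic, with $r'\ge\ell^{c_1}$ and $r'r\le\eps^{-c_0/\sigma}$. Then
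\[
\int_{B_3}\dev_{Q_\ell[v_0]}A_{r'}\dd v_0\le\Lambda^C\ell^{c_1}.
\]
\end{lemma}

\begin{proof}
Put $s=\ell^2$, $\theta=\ell^{c_1}$ and $n=\max(1,r')$. We may assume that $\theta\le\frac12$. Cut $(-s,0)$ into $n$ intervals $(t_j,t_j+s/n)$. On each of them define
\[
F(t,x,w)=n^\kappa f(t_j+st/n,\ sx,\ nw),\qquad(t,x)\in\Omega:=(0,1)\times B_5 .
\]
Then $YF=sn^{-3}\nabla\cdot J[F]$. Moreover $F$ satisfies \eqref{eq:coarse} with the radius $\eps'=\eps/(rn)$.

\medskip\noindent\textbf{Bounds on $F$.}
We claim that
\begin{equation}\label{eq:Fbounds}
\|F\|_{L^q(\Omega\times B_6)}+\Big\|\int_{B_6}FP[F]\dd w\Big\|_{L^q(\Omega)}\le\Lambda^C .
\end{equation}
Write $F=F_{\eps'}+(F-F_{\eps'})$, and let $P[F]=\sum_\varrho P_\varrho[F]$ be the dyadic decomposition. The term $F_{\eps'}$ is controlled by \eqref{eq:coarse}.

The term $F-F_{\eps'}$ and the blocks $\varrho<\eps'$ are controlled by Lemma~\ref{lem:defect}. Indeed, the velocities involved and the dilation factors between the original variables and the present ones are bounded by a universal power of $\eps^{-c_0}$. These terms thus contribute at most $C\eps^{1/3-Cc_0}$. This is at most $C$ if $c_0$ is small, and we fix $c_0$ accordingly.

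The blocks $\varrho\ge1$ add up to at most $\Lambda$ at $w=0$, because $r$ is tame. By the gradient bound in \eqref{eq:blocks}, they add up to at most $\Lambda+CK$ in $B_6$.

For $\eps'\le\varrho<1$, let $M_\varrho(w)=\varrho^{-\sigma}\int_{B_{3\varrho}(w)}F$. Then $M_\varrho\le CK$ and $\int_{B_7}M_\varrho\le CK\varrho^\kappa$. Hence
\[
\int_{B_6}FP_\varrho[F]\le C\int_{B_7}F_{\eps'}M_\varrho\le CK\|M_\varrho\|_{L^{q'}(B_7)}\le CK^2\varrho^{\kappa/q'} .
\]
This is summable in $\varrho$, and \eqref{eq:Fbounds} is proved.

\medskip\noindent\textbf{Velocity averaging.}
Fix $|v|\le3$, and let $\phi(w)$ be an entry of $n^\sigma\sa(v-nw)\varphi((v-nw)/r')$. It is supported in $B_5$ and $\|\phi\|_{C^2}\le\theta^{-C}$. The integral $\int\phi F\dd w$ is the corresponding entry of $A_{r'}(t_j+st/n,sx,v)$. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $(\theta^4,1-\theta^4)\times B_4$, with $C^1$ norm at most $C\theta^{-4}$. Let $g=\zeta\phi F$.

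By \eqref{eq:weakform}, \eqref{eq:Fbounds} and the embedding $W^{4,q'}(\R^3)\subset C_b^2(\R^3)$, we have $Yg=(1-\Delta_w)^2g_1$ with $\|g\|_{L^q}+\|g_1\|_{L^q}\le\Lambda^C\theta^{-C}$. We apply \eqref{eq:DLM}, with $\chi=1$ on $B_5$, for every $v$ in a $\theta^5$-net of $B_3$. For the other velocities, and for the times cut off by $\zeta$, we use \eqref{eq:blocks}. Put
\[
\omega_y(t,x)=\sup_{|v|\le3}|A_{r'}(t,x+y,v)-A_{r'}(t,x,v)| .
\]
For $|y|<\ell^3$ we have $|y|/s<\ell$. Averaging over $j$, we obtain
\begin{equation}\label{eq:omega}
\fint_{-s}^0\fint_{B_{3s}}\omega_y\dd x\dd t\le CK\theta^4+\Lambda^C\theta^{-C}\ell^{\delta_0}\le\Lambda^C\theta^4,
\end{equation}
provided that $c_1$ is small. This fixes $c_1$.

\medskip\noindent\textbf{Integration over the rays.}
A point of $Q_\ell[v_0]$ has the form $z=(t,tv_0+y,v)$ with $|y|<\ell^3$, and
\[
|A_{r'}(z)-A_{r'}(t,tv_0,v_0)|\le CK\ell/\theta+\omega_y(t,tv_0).
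\]
The times $|t|\le\theta s$ contribute at most $CK\theta$ to the mean. For the other times, the change of variables $x=tv_0$ gives
\[
\int_{B_3}\omega_y(t,tv_0)\dd v_0\le C\theta^{-3}\fint_{B_{3s}}\omega_y(t,x)\dd x .
\]
We conclude by \eqref{eq:omega} and $\ell/\theta\le\theta$.
\end{proof}

\subsection{Proof of the oscillation estimate}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
We argue by downward induction on $r$, and assume the estimate for all dyadic scales in $(r,r_0]$. The numbers $\delta$ and $C_*\ge1$ are chosen at the end, and \emph{the constants $C,c$ in this proof do not depend on them}. Put $\Xi=C_*\Lambda/\delta$. We work in units of $r$ and prove that
\begin{equation}\label{eq:goal}
\osc_{Q_\eta}A_1\le\Xi^C\eta^c .
\end{equation}
Set
\[
\ell=\eta^{1/4},\qquad\vartheta=\ell^{c_1/150},\qquad\ell_1=\vartheta^{1/12}.
\]
In view of \eqref{eq:blocks}, we may assume that $\ell\le\Lambda^{-C}$ with $C$ large.

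\medskip\noindent\textbf{Summation of the blocks.}
Let $e(v_0)=\sum_{r'\ge\ell^{c_1}}\dev_{Q_\ell[v_0]}A_{r'}$ and $r_*=4(\Lambda^{C_*}/\ell)^{1/\delta}$. We sort the blocks into three groups.

If $r_*\le r'\le r_0/r$, the induction hypothesis gives $\osc_{Q_4}A_{r'}\le\Lambda^{C_*}(4/r')^\delta$. As $Q_\ell[v_0]\subset Q_4$, these blocks contribute at most $C\ell/\delta$ to $e(v_0)$. The blocks with $r'r\ge\ell^{-1/\sigma}$ contribute at most $C\ell$, by the second bound in \eqref{eq:blocks}. There remain at most $C(C_*/\delta)\log(\Lambda/\ell)$ blocks, and Lemma~\ref{lem:rays} applies to each of them. Altogether,
\[
\int_{B_3}e(v_0)\dd v_0\le\Xi^C\ell^{c_1/2}.
\]
Call $v_0\in B_3$ \emph{good} if it is $\ell_1$-regular and $e(v_0)\le\ell^{c_1/4}$. By Lemma~\ref{lem:regular} and Chebyshev's inequality, all velocities of $B_3$ outside a set of measure $\Xi^C\ell^c$ are good.

\medskip\noindent\textbf{Continuity at a good velocity.}
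Let $v_0$ be good. In $Q_\ell[v_0]$, the blocks $r'<\ell^{c_1}$ add up to at most $C(\ell^{c_1}/\ell_1)^\kappa$. Hence $\dev_{Q_\ell[v_0]}A[f]\le C\ell^{c_1/4}$. Consider
\[
u(t,x,v)=\tfrac12\ell_1^\kappa f(\ell^2t,\ \ell^3x+\ell^2tv_0,\ v_0+\ell v).
\]
It takes values in $[0,1]$ and solves the linear equation \eqref{eq:linear} in $Q_1$. By \eqref{eq:regcoef}, its ellipticity constant is at most $C\Theta_{\ell_1}$, and its drift and source are bounded by $CK\ell/\ell_1$. Since $\vartheta^{30}=\ell^{c_1/5}$, Lemma~\ref{lem:perturb} applies. It gives
\begin{equation}\label{eq:oscf}
\osc_{Q_{\vartheta\ell}[v_0]}f\le\Theta_{\ell_1}^C\ell_1^{-3}\vartheta^{1/2}\le\Lambda^C\vartheta^{1/5}.
\end{equation}

\noindent\textbf{Conclusion.}
Let $E$ be the set of $w\in B_2$ at distance at least $\vartheta\ell$ from all good velocities. Since $\eps/r\le\eta\le\vartheta\ell$, the set $E+B_{\eps/r}$ contains no good velocity. By \eqref{eq:equi}, $\int_Ef\dd w\le\Xi^C\ell^c$ for a.e.\ $(t,x)$.

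If $(t,x)$ lies in the base of $Q_\eta$ and $v_0\in B_3$, then $|t|<(\vartheta\ell)^2$ and $|x-tv_0|<4\ell^8\le(\vartheta\ell)^3$. So \eqref{eq:oscf} controls the velocities in $B_2\setminus E$. For a.e.\ pair of points in the base of $Q_\eta$ we get
\[
\int_{B_2}|f(t,x,w)-f(t',x',w)|\dd w\le\Xi^C\ell^c .
\]
This bounds the oscillation of $A_1(\cdot,\cdot,0)$. Together with $|\nabla A_1|\le CK$, it proves \eqref{eq:goal}.

We now take for $\delta$ the exponent $c$ of \eqref{eq:goal}. We then take $C_*$ so large that $(C_*\Lambda/\delta)^C\le\Lambda^{C_*}$ for all $\Lambda\ge2$. This closes the induction.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Large diffusion}

\begin{lemma}[The last tame scale]\label{lem:last}
Let $f$ be as in Section~\ref{sec:cont}, and let $\Lambda=K^{C_2}$ with $C_2$ a large universal constant. Assume that all dyadic scales in $[r,r_0]$ are tame, that $r/2$ is not, and that $r\ge\Lambda\eps^{c_0}$. Then $f\le2\Lambda r^{-\kappa}$ in $Q_{r/(4\Lambda)}$.
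\end{lemma}

\begin{proof}
The constants $C,c$ below do not depend on $C_2$. Proposition~\ref{prop:cont} and \eqref{eq:blocks} give
\begin{equation}\label{eq:osctotal}
\osc_{Q_{8r}}\sum_{r'\ge r}A_{r'}\le CK+\sum_{8r\le r'\le r_0}\min\big(CK,\ \Lambda^{C_*}(8r/r')^\delta\big)\le CK\log\Lambda .
\end{equation}
Since $r$ is tame and $r/2$ is not, we have $\Lambda/2\le\sum_{r'\ge r}P_{r'}\le\Lambda$ on a subset of $Q_{8r}$ of positive measure. Let $\bar A$ be the value of $\sum_{r'\ge r}A_{r'}$ at a typical point of this subset. As $0\le\bar A\le\frac12(\tr\bar A)I$, its two largest eigenvalues lie in $[\Lambda/4,\Lambda]$. Let $a_3\in[0,\Lambda]$ be the smallest one. After a rotation, $\bar A$ is diagonal with last entry $a_3$. Set
\[
h^2=\frac{1+a_3}{1+\Lambda}\in\Big[\frac1{2\Lambda},1\Big],\qquad T=\operatorname{diag}(1,1,h).
\]
Then $c(\bar A+I)\le\Lambda T^2\le C(\bar A+I)$.

We pass to units of $r$ and consider
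\[
F(t,x,v)=\Lambda^{-1}f(t/\Lambda,\ Tx/\Lambda,\ Tv).
\]
It solves the equation with kernels $\sa_h,\sfb_h$. We claim that $F\in\cL(\Theta,h)$ with $\Theta=CK\log\Lambda$. Put $f^\circ=f\un_{\R^3\setminus TB_2}$. The outer coefficients of $F$ are
\[
A^\circ=\Lambda^{-1}T^{-1}A[f^\circ]T^{-1},\qquad B^\circ=\Lambda^{-1}T^{-1}B[f^\circ],
\]
evaluated at velocities in $TB_1$. These velocities are at distance at least $h$ from the support of $f^\circ$. By \eqref{eq:blocks} and \eqref{eq:osctotal}, $|A[f^\circ]-\bar A|\le CK\log\Lambda$ there. Also $A[f^\circ]\ge cI$ by Lemma~\ref{lem:ell}. Taking a convex combination of the two lower bounds, we find
\[
\frac c{K\log\Lambda}(\bar A+I)\le A[f^\circ]\le CK\log\Lambda\,(\bar A+I).
\]
This is the required ellipticity of $A^\circ$. Next, \eqref{eq:mass} gives
\[
|B^\circ|+|\nabla\cdot B^\circ|\le\frac{CK}{\Lambda h^2}\le CK,\qquad
\int_{B_2}F\dd v\le\frac{CK}{\Lambda h}\le CK\min(h,\Lambda^{-1/2}).
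\]
The claim follows, and moreover $|\{F>1\}\cap Q_1|\le CK\Lambda^{-1/2}$. For $C_2$ large this is less than $(CK\log\Lambda)^{-C_0}$, for every $K\ge2$. Theorem~\ref{thm:local}(iii) gives $F\le2$ in $Q_{1/2}$, which proves the lemma.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:boundedA}]
Take $\Lambda=K^{C_2}$ as in Lemma~\ref{lem:last}. For $C_2$ large, $r_0$ is tame by \eqref{eq:blocks}. Under the hypothesis of Theorem~\ref{thm:boundedA}, all dyadic scales below $r_0$ are tame as well. Let
\[
N=\lceil\exp(\Lambda^{C_3})\rceil,\qquad r_N=2^{-N}r_0,
\]
with $C_3$ universal and much larger than $C_1$. If the constant in Theorem~\ref{thm:main} is large enough, then $r_N\ge\Lambda^{C_1+1}\eps^{c_0}$. We claim that
\begin{equation}\label{eq:final}
f\le2\Lambda r_N^{-\kappa}\qquad\text{in }Q_{r_N/(4\Lambda)} .
\end{equation}

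If some dyadic scale in $[r_N,r_0]$ is not tame, let $r/2$ be the largest one. Then Lemma~\ref{lem:last} gives \eqref{eq:final}.

Otherwise Proposition~\ref{prop:leak} applies to every dyadic $r\in[4r_N,r_0/R]$, and there are at least $N/2$ of them. Suppose that \eqref{eq:leak} holds for all of these. Each velocity belongs to at most three of the annuli. So, for a.e.\ $(t,x)$ near $(0,0)$ with $t<0$,
\[
\sum_{r'\ge r_N}P_{r'}(t,x,0)\ge\frac N6\exp(-\Lambda^{C_1})>\Lambda .
\]
The sum is continuous in $v$, so this contradicts the tameness of $r_N$. Hence the first alternative holds at one of these scales, and \eqref{eq:final} follows again.

The origin stood for an arbitrary point of $Q_{(1+\rho)/2}$. Thus $f\le\exp\exp K^C$ in that cylinder, which contains \eqref{eq:concl}. In a slightly smaller cylinder, $A[f]$ is uniformly elliptic and bounded, and $B[f]$ and $s=f\,\nabla\cdot B[f]$ are bounded, in terms of $K$. There $f$ solves \eqref{eq:linear}, and the H\"older estimate \eqref{eq:GIMV} completes the proof.
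\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Take $q=(1+p_*)/2$, let $C_4$ be the constant of Theorem~\ref{thm:main}, and put $\beta=1/(2C_4)$. Below, $C_K$ depends also on $K$.

In case (a), split $f$ at the height $\eps^{-n}$, where $n=6/(p_*-1)$ and $\eps$ is small. By (a) and the mass bound, the lower part has $L^{p_*,\infty}_v$ norm at most $C_K(\log\log\eps^{-1})^\beta$. The upper part has $L^1_v$ norm at most $C_K\eps^3$, so its average over balls of radius $\eps$ is bounded by $C_K$ in $L^1_v\cap L^\infty_v$. Hence \eqref{eq:coarse} holds with
\[
K'=C_K(\log\log\eps^{-1})^\beta
\]
in place of $K$. For $\eps$ small in terms of $K$ we have $(K')^{C_4}\le\log\log\eps^{-1}$, and Theorem~\ref{thm:main} applies.

In case (b), let $K'=2K+2$ and $\eps=\exp(-\exp((K')^{C_4}))$. By the inequalities of H\"older and Young,
\[
\|f_\eps\|_\cM\le\|f_\eps\|_{L^{p_*}}\le|B_\eps|^{1/p_*-1/p}K .
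\]
This is at most $K'$ if $p<p_*$ is close enough to $p_*$, and Theorem~\ref{thm:main} applies again.
\end{proof}

\appendix

\section{Basic facts on the Landau equation}

The following variant of the usual ellipticity bound is well known, see for instance \cite{GIJV}.

\begin{lemma}[Lower bound]\label{lem:ell}
Assume \eqref{eq:hydro}. There are universal $c,\bar r>0$ such that, for every ball $\mathcal B$ of radius at most $\bar r$ and every $v$,
\[
A[f\un_{\R^3\setminus\mathcal B}](v)\ge c(1+|v|)^\gamma I .
\]
\end{lemma}

\begin{proof}
By the energy bound, some universal ball $B_R$ carries mass at least $M_1/2$. By \eqref{eq:hydro}, $\int f\log_+f\le C$, so sets of small measure carry little mass. Given a unit vector $e$, remove from $B_R$ the ball $\mathcal B$ and the $\bar r$-neighbourhood of the line $v+\R e$. If $\bar r$ is small, mass at least $M_1/4$ remains. On the remaining set, $\sa(v-w)e\cdot e\ge(R+|v|)^\gamma\bar r^2$.
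\end{proof}

Let $f$ be a weak solution, or an element of $\cL(\Theta,h)$. Since $H^1\subset L^6$ in dimension three, $A$ and $B$ belong locally to $L^2_{t,x}L^\infty_v$, and $\nabla\cdot B$ belongs locally to $L^2$. So $J$ is locally integrable. Moreover $J(t,x,\cdot)\in L^2_{\rm loc}$ and $Yf(t,x,\cdot)=\nabla\cdot J(t,x,\cdot)$ for a.e.\ $(t,x)$. Let $H'$ be Lipschitz and piecewise $C^1$. Mollification in $(t,x)$, which commutes with $Y$, gives the chain rule
\begin{equation}\label{eq:chain}
\int\Big(\int J\cdot\nabla\big(H'(f)\phi\big)\dd v\Big)\dd t\dd x=-\langle Yf,H'(f)\phi\rangle=\int H(f)\,Y\phi
\end{equation}
for test functions $\phi$. Suppose that $H\ge0$, and that $\phi\ge0$ does not vanish at the final time. Multiplying $\phi$ by a non-increasing function of $t$ and passing to the limit, we see that the first term of \eqref{eq:chain} is still at most the last one.

For a weak solution, a.e.\ $(t,x)$ and a test function $\Phi(v)$, we integrate by parts and use that $\sfb$ is odd. This gives
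\[
-\int J[f]\cdot\nabla\Phi=\int fA[f]:D^2\Phi-\iint f(v)f(w)\,\sfb(v-w)\cdot\big(\nabla\Phi(v)-\nabla\Phi(w)\big),
\]
and therefore
\begin{equation}\label{eq:weakform}
\Big|\int J[f]\cdot\nabla\Phi\dd v\Big|\le C\|D^2\Phi\|_{L^\infty}\int_{\supp\Phi}fP[f]\dd v .
\end{equation}

\section{Estimates for linear equations}\label{app:linear}

We consider
\begin{equation}\label{eq:linear}
Yu=\nabla\cdot(A\nabla u)+B\cdot\nabla u+s,\qquad\Theta^{-1}I\le A=A^T\le\Theta I,\quad|B|\le\Theta,\quad s\in L^\infty,
\end{equation}
with measurable coefficients. Solutions and sub-solutions are understood in distributions, with $u,\nabla u\in L^2$. The H\"older estimate of \cite{GIMV} states that a solution in $Q_{r'}$ which belongs to $L^\infty_tL^2_{x,v}$ satisfies, for $r<r'$,
\begin{equation}\label{eq:GIMV}
\|u\|_{C^\alpha(Q_r)}\le C(\Theta,r,r')\big(\|u\|_{L^2(Q_{r'})}+\|s\|_{L^\infty(Q_{r'})}\big),\qquad\alpha=\alpha(\Theta)>0 .
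\end{equation}
The other estimates below are of a standard kind, compare \cite{PP,DH,DMNZ}. We include proofs because we need constants polynomial in $\Theta$.

Let $\bar A(t)$ be measurable and symmetric, with $\Theta^{-1}I\le\bar A\le\Theta I$. For $\tau=t-t'>0$, the fundamental solution $\Gamma(z,z')$ of $Y-\bar A:D_v^2$ is the centred Gaussian density in the variables $(x-x'-\tau v',v-v')$ with covariance
\[
2\int_{t'}^t\begin{pmatrix}(t-t'')^2&t-t''\\t-t''&1\end{pmatrix}\otimes\bar A(t'')\dd t'' .
\]
This matrix is within a factor $\Theta$ of the one for $\bar A=I$. So a derivative of $\Gamma$ in $(x,v,v')$, of total order $n\le3$ and of order $i$ in $x$, is bounded by
\begin{equation}\label{eq:gauss}
\Theta^C\tau^{-6-i-n/2}\exp\Big(-\frac{|x-x'-\tau v'|^2}{C\Theta\tau^3}-\frac{|v-v'|^2}{C\Theta\tau}\Big).
\end{equation}
For $S_0,S_1$ supported in $\{-1\le t\le0\}$, put $\cG(S_0+\nabla\cdot S_1)=\int(\Gamma S_0-\nabla_{v'}\Gamma\cdot S_1)\dd z'$. For $1\le p\le25/24$ we have $6(p-1)+p/2<1$. Hence \eqref{eq:gauss} and Minkowski's inequality give
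\begin{equation}\label{eq:potential}
\|\cG(S_0+\nabla\cdot S_1)\|_{L^p((-1,0)\times\R^6)}\le\Theta^C\big(\|S_0\|_{L^1}+\|S_1\|_{L^1}\big).
\end{equation}

Let $g,S_0,S_1\in L^1$ have bounded support in $\{-1\le t\le0\}$. If $(Y-\bar A:D_v^2)g\le S_0+\nabla\cdot S_1$ in $\{t<0\}$, then $g\le\cG(S_0+\nabla\cdot S_1)$. To see this, test with the adjoint potential of a non-negative test function. Taking $\bar A=I$, we deduce that if $g\ge0$ and $Yg\le S_0+\nabla\cdot S_1$, then
\begin{equation}\label{eq:L1gain}
\|g\|_{L^{25/24}}\le C\big(\|\nabla g\|_{L^1}+\|S_0\|_{L^1}+\|S_1\|_{L^1}\big).
\end{equation}

\begin{lemma}[Upper bound for sub-solutions]\label{lem:sup}
A sub-solution of \eqref{eq:linear} in $Q_1$ satisfies
\[
\sup_{Q_{1/2}}u\le\Theta^C\big(\|u_+\|_{L^2(Q_1)}+\|s\|_{L^\infty}\big).
\]
\end{lemma}

\begin{proof}
Subtracting $(1+t)\|s\|_{L^\infty}$, we may assume that $s=0$. The function $w=(u-k)_+$ satisfies
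\[
Yw^2+2\Theta^{-1}|\nabla w|^2\le\nabla\cdot(A\nabla w^2)+B\cdot\nabla w^2 .
\]
Let $\psi$ be a cut-off between $Q_r$ and $Q_{r'}$. Testing with $\psi^2$ gives the energy estimate $\|\psi\nabla w\|_{L^2}\le\Theta^CL\|w\|_{L^2(Q_{r'})}$. Then \eqref{eq:L1gain} gives $\|\psi^2w^2\|_{L^{25/24}}\le\Theta^CL^2\int_{Q_{r'}}w^2$.

Take $k_n=1-2^{-n}$, $r_n=\frac12+2^{-n-1}$ and $U_n=\int_{Q_{r_n}}(u-k_n)_+^2$. The inequalities of H\"older and Chebyshev yield $U_{n+1}\le\Theta^CC^nU_n^{1+1/25}$. So $U_0\le\Theta^{-C}$ implies $u\le1$ in $Q_{1/2}$. We conclude by homogeneity.
\end{proof}

\begin{lemma}[Coefficients close to a function of time]\label{lem:perturb}
Let $0\le u\le1$ solve \eqref{eq:linear} in $Q_1$, and let $0<\vartheta\le\frac18$. If
\[
\dev_{Q_1}A+\|B\|_{L^\infty}+\|s\|_{L^\infty}\le\vartheta^{30},
\]
then $\osc_{Q_\vartheta}u\le\Theta^C\vartheta^{1/2}$.
\end{lemma}

\begin{proof}
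The energy estimate gives $\|\nabla u\|_{L^2(Q_{3/4})}\le\Theta^C$. Let $\bar A(t)$ be the mean of $A$ on the time slices of $Q_1$, so that $\|A-\bar A\|_{L^2(Q_1)}\le\Theta^C\vartheta^{15}$. With $\psi$ a cut-off between $Q_{1/2}$ and $Q_{3/4}$,
\begin{align*}
(Y-\bar A:D_v^2)(\psi u)={}&\big[\nabla\cdot(\psi(A-\bar A)\nabla u)+\psi(B\cdot\nabla u+s)\big]\\
&+\big[uY\psi-A\nabla u\cdot\nabla\psi-\nabla\cdot(u\bar A\nabla\psi)\big].
\end{align*}
Let $u_1$ and $u_2$ be the potentials of the two brackets, so that $\psi u=u_1+u_2$. By \eqref{eq:potential}, $\|u_1\|_{L^1}\le\Theta^C\vartheta^{15}$.

The second bracket vanishes in $Q_{1/2}$. By \eqref{eq:gauss}, the derivatives of $u_2$ in $(x,v)$ of order at most two are bounded by $\Theta^C$ in $Q_{1/4}$. By the equation, so is $\partial_tu_2$. Since $|Q_{2\vartheta}|\ge c\vartheta^{14}$, there is a constant $m$ such that
\[
\fint_{Q_{2\vartheta}}|u-m|\le\Theta^C\vartheta .
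\]
We may take $m\in[0,1]$, and then $|u-m|^2$ satisfies the same bound. It remains to apply Lemma~\ref{lem:sup}, rescaled to $Q_{2\vartheta}$, to $\pm(u-m)$.
\end{proof}

\end{document}
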